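\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{What Else to Expect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose two random vectors in \(\R^n\) have the same marginal on each member of a family \(\F\) of proper subsets of the coordinates. With no integrability assumption, we find all pairs of laws that their coordinate sums can have. If \(r\) is the largest number of members of \(\F\) with pairwise disjoint complements, the only constraint is that moments of order less than \(r\) agree whenever both are defined. In particular, the \(k\)-dimensional marginals determine \(\E(X_1+\cdots+X_n)^m\) if and only if \(k\ge\lceil mn/(m+1)\rceil\). The case \(m=1\) is a theorem of Whitmeyer \cite{Whitmeyer}. The upper bound comes from an inclusion--exclusion identity for orthants, and the lower bound from a Fourier construction built on maxima and minima of coordinates.
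\end{abstract}

\maketitle

\section{The marginal degree of functions of sums}

Simons \cite{Simons} showed that the laws of the summands determine the expectation of a sum of two random variables, when it is defined, but not that of a sum of three. Whitmeyer \cite{Whitmeyer} proved that, for \(n\) summands, the \(k\)-dimensional marginals determine the expectation exactly when \(k\ge\lceil n/2\rceil\). The expectation is only one feature of the sum, and one may know some marginals of a given dimension but not others. This leads to the question answered here: if two random vectors share an arbitrary family of marginals, how are the laws of their sums related?

We fix \(n\ge2\) and a nonempty family \(\F\) of proper subsets of \([n]\coloneqq\{1,\ldots,n\}\). For a random vector \(X\), we write \(S_X\) for the sum of its coordinates and \(X_F\coloneqq(X_i)_{i\in F}\). An expectation \(\E W\) is \emph{defined}, with value in \([-\infty,\infty]\), unless \(\E W^+=\E W^-=\infty\). Two laws on \(\R\) \emph{match below \(d\)} if, for every integer \(1\le m<d\), their \(m\)th moments are equal whenever both are defined.

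\begin{definition}
Random vectors \(X,Y\) in \(\R^n\) have the \emph{same \(\F\)-marginals} if \(X_F\stackrel d=Y_F\) for every \(F\in\F\). If in addition \(S_X\sim\mu\) and \(S_Y\sim\nu\), they \emph{realize} the pair \((\mu,\nu)\), and the pair is \emph{realizable}. A \emph{gap} is a set \([n]\setminus F\) with \(F\in\F\). We denote by \(r(\F)\) the largest number of pairwise disjoint gaps.
\end{definition}

The main theorem describes every realizable pair.

\begin{theorem}\label{thm:main}
A pair \((\mu,\nu)\) of probability laws on \(\R\) is realizable if and only if \(\mu\) and \(\nu\) match below \(r(\F)\).
\end{theorem}

Let \(f\colon\R\to\R\) be Borel. Say that the \(\F\)-marginals \emph{determine} \(\E f(S)\) if \(\E f(S_X)=\E f(S_Y)\) whenever \(X,Y\) have the same \(\F\)-marginals and both sides are defined. Extending the terminology of \cite{Whitmeyer}, the \emph{marginal degree} \(\sigma_f(n)\) is the least \(k\in[n]\) for which the \(k\)-dimensional marginals determine \(\E f(S)\).

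\begin{corollary}\label{cor:degree}
The \(\F\)-marginals determine \(\E f(S)\) if and only if \(f\) is a polynomial of degree less than \(r(\F)\). In particular, they determine \(\E S\) if and only if two members of \(\F\) have union \([n]\). Moreover,
\[
\sigma_f(n)=
\begin{cases}
\left\lceil\dfrac{mn}{m+1}\right\rceil&\text{if \(f\) is a polynomial of degree \(m\ge1\),}\\[2ex]
n&\text{if \(f\) is not a polynomial.}
\end{cases}
\]
\end{corollary}

Taking \(f(s)=s\) in this formula recovers the theorem of \cite{Whitmeyer}. Taking \(f(s)=s^2\) shows that pairwise laws determine the second moment of a sum of three variables, but not of four.

We also prove two refinements. The first shows how heavy the tails of the coordinates must be. Let \(c(\F)\) be the least size of a subset of \([n]\) contained in no member of \(\F\). When \(\F\) consists of all \(k\)-element sets, \(r(\F)=\lfloor n/(n-k)\rfloor\), whereas \(c(\F)=k+1\).

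\begin{theorem}\label{thm:tails}
Let \(\mu,\nu\) be compactly supported laws on \(\R\).
\begin{enumerate}
\item[(i)] If they match below \(r(\F)\), then they are realized by vectors with \(\E|X|^p+\E|Y|^p<\infty\) for all \(0<p<1\).
\item[(ii)] They are realized by vectors with \(\E|X|+\E|Y|<\infty\) if and only if they match below \(c(\F)\). In that case the vectors can be chosen with all moments finite.
\end{enumerate}
\end{theorem}

The second says that, once the marginals fail to determine the expectation, a single choice of marginals can serve for any tight set of laws of the sum.

\begin{theorem}\label{thm:tight}
Suppose that \(r(\F)=1\) and that every \(i\in[n]\) lies in a member of \(\F\). Let \(\mathcal M\) be a nonempty set of laws on \(\R\). There are random vectors \((X^\mu)_{\mu\in\mathcal M}\), all with the same \(\F\)-marginals and with \(S_{X^\mu}\sim\mu\), if and only if \(\mathcal M\) is tight.
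\end{theorem}

Some cases of Theorem \ref{thm:main} are covered by earlier work. For \(k\)-dimensional marginals with \(k<n/2\), it can be obtained by scaling, shifting and mixing the constant-sum examples of \cite{Whitmeyer}. For \(n=2\), \(k=1\) and \(\nu=\delta_0\), it says that a law with zero or undefined mean is the law of a difference of two identically distributed variables. This follows from the coboundary theorem of Adams and Rosenblatt \cite{AR}, and \cite{WhitmeyerDiff} gives a short proof for mean zero. For \(k=1\), Theorem \ref{thm:tight} is related to the work of Puccetti, Rigo, Wang and Wang \cite{PRWW}, who show that \(n\) standard Cauchy variables can have constant sum \(C\) exactly when \(|C|\le n\log(n-1)/\pi\).

We begin with the necessity of the moment condition, which gives the upper bound on the marginal degree. We then prove sufficiency, first for compactly supported laws and then in general. As in \cite{Whitmeyer}, we work with measures on the zero-sum hyperplane and compare marginals through characteristic functions. The stable laws and the finite extension lemma used there are replaced by a different construction, and none of the results just cited is needed in the proofs.

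\subsection{The upper bound}

We start with two elementary facts about extended expectations.

\begin{lemma}\label{lem:ext}
\leavevmode
\begin{enumerate}
\item[(a)] For real random variables \(A,B\), the identity
\[
\E A^++\E B^-=\E A^-+\E B^+
\]
in \([0,\infty]\) fails if and only if \(\E A\) and \(\E B\) are defined and unequal.
\item[(b)] If \(\mu,\nu\) match below \(d\) and \(q\) is a real polynomial of degree less than \(d\), then \(\int q\,d\mu=\int q\,d\nu\) whenever both are defined.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If an expectation is undefined, or if both have the same infinite value, then both sides are infinite. If they have the same finite value, the identity is clear. If they are defined and, say, \(\E A>\E B\), then the right side is finite and the left side exceeds it by \(\E A-\E B>0\).

(b) We may assume that \(q\) is monic of degree \(m\ge1\). Since \(q(s)/s^m\to1\) as \(|s|\to\infty\), the function \(q^+\) is integrable exactly when \((s^m)^+\) is, and likewise for the negative parts. Thus both \(m\)th moments are defined, and so they are equal. If their common value is infinite, both integrals of \(q\) have that value. If it is finite, all lower moments are finite, hence equal, and linearity applies.
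\end{proof}

The next lemma extends Simons's two-variable theorem, which is the case \(m=1\).

\begin{lemma}[Orthant lemma]\label{lem:orthant}
Let \(m\ge1\), and let \(U=(U_0,\ldots,U_m)\) and \(V=(V_0,\ldots,V_m)\) have the same \(m\)-dimensional marginals. Then \(\E S_U^m=\E S_V^m\) whenever both are defined.
\end{lemma}

\begin{proof}
For \(h=(h_1,\ldots,h_m)\in\R^m\), put \(h_0\coloneqq-(h_1+\cdots+h_m)\) and
\[
a_U(h)\coloneqq\PP(U_j>h_j\text{ for all }j),\qquad
b_U(h)\coloneqq\PP(U_j\le h_j\text{ for all }j),
\]
where \(j\) ranges over \(0,\ldots,m\). By inclusion--exclusion,
\[
b_U(h)=\sum_{J\subseteq\{0,\ldots,m\}}(-1)^{|J|}\,\PP(U_j>h_j\text{ for all }j\in J).
\]
The term with \(|J|=m+1\) is \((-1)^{m+1}a_U(h)\), and every other term is the same for \(U\) and \(V\). Hence,
\begin{equation}\label{eq:orthant}
b_U+(-1)^ma_U=b_V+(-1)^ma_V.
\end{equation}

Fix \(u\in\R^{m+1}\) with coordinate sum \(s\). The substitution \(y_j=u_j-h_j\), \(1\le j\le m\), maps \(\{h\colon u_j>h_j\text{ for }0\le j\le m\}\) onto
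\[
\{y\in(0,\infty)^m\colon y_1+\cdots+y_m<s\},
\]
which has volume \((s^+)^m/m!\). In the same way, \(\{h\colon u_j\le h_j\text{ for }0\le j\le m\}\) has volume \((s^-)^m/m!\). By Tonelli's theorem,
\[
\int_{\R^m}a_U=\frac{\E(S_U^+)^m}{m!}
\qquad\text{and}\qquad
\int_{\R^m}b_U=\frac{\E(S_U^-)^m}{m!}.
\]
If \(m\) is even, integrating \eqref{eq:orthant} proves the lemma. If \(m\) is odd, write \eqref{eq:orthant} as \(a_U+b_V=b_U+a_V\), integrate, and apply Lemma \ref{lem:ext}(a) to \(A=S_U^m\) and \(B=S_V^m\).
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
If \((\mu,\nu)\) is realizable, then \(\mu\) and \(\nu\) match below \(r(\F)\).
\end{lemma}

\begin{proof}
Let \(X,Y\) realize the pair, and let \(1\le m<r(\F)\). Choose \(F_0,\ldots,F_m\in\F\) with pairwise disjoint complements, and enlarge these complements to a partition \(B_0,\ldots,B_m\) of \([n]\). Set \(U_j\coloneqq\sum_{i\in B_j}X_i\) and \(V_j\coloneqq\sum_{i\in B_j}Y_i\). For \(l\ne j\) we have \(B_l\subseteq F_j\), so \((U_l)_{l\ne j}\stackrel d=(V_l)_{l\ne j}\). Since \(S_U=S_X\) and \(S_V=S_Y\), the orthant lemma (\ref{lem:orthant}) finishes the proof.
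\end{proof}

\subsection{The piecewise linear construction}

Two laws on \(\R^n\) have the same \(\F\)-marginals exactly when their characteristic functions agree at every \(t\) that vanishes on a gap. We first place all such \(t\) in the zero sets of \(r(\F)\) piecewise linear functions. We then show that, near the origin, these functions are Fourier transforms of small measures.

Let \(\1\coloneqq(1,\ldots,1)\) and \(H\coloneqq\{h\in\R^n\colon h\cdot\1=0\}\). A \emph{chamber} is a set \(\{t\in\R^n\colon t_{\pi(1)}\le\cdots\le t_{\pi(n)}\}\), where \(\pi\) is a permutation. A \emph{selector} is a continuous function \(T\colon\R^n\to\R\) that coincides on each chamber with one of the coordinate functions. Coordinate functions are selectors, and so are maxima and minima of selectors. Every selector satisfies \(|T(t)|\le|t|\) and
\begin{equation}\label{eq:equiv}
T(at+b\1)=aT(t)+b\qquad(a>0,\ b\in\R).
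\end{equation}
Say that selectors \(T_1,\ldots,T_d\) \emph{block} \(\F\) if every \(t\in\R^n\) that vanishes on a gap has \(T_j(t)=0\) for some \(j\).

\begin{lemma}[Selector lemma]\label{lem:selector}
The family \(\F\) is blocked by \(r(\F)\) selectors. It is also blocked by \(c(\F)\) coordinate functions.
\end{lemma}

\begin{proof}
For \(1\le j\le r(\F)\), let \(\mathcal U_j\) be the collection of unions of \(j\) pairwise disjoint gaps, and define
\[
T_j(t)\coloneqq\min_{U\in\mathcal U_j}\max_{i\in U}t_i.
\]
Suppose \(t\) vanishes on a gap \(G\). Let \(j-1\ge0\) be the largest number of pairwise disjoint gaps contained in \(\{i\colon t_i<0\}\). Adding \(G\) to such a collection gives \(j\) pairwise disjoint gaps on which \(t\le0\). Thus \(j\le r(\F)\) and \(T_j(t)\le0\). If \(T_j(t)<0\), then \(\{i\colon t_i<0\}\) would contain \(j\) pairwise disjoint gaps, contrary to the choice of \(j\). Hence, \(T_j(t)=0\).

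For the second assertion, a set contained in no member of \(\F\) meets every gap, so the coordinates that it indexes block \(\F\).
\end{proof}

\begin{remark}
For \(k\)-dimensional marginals in dimension \(2k+1\), we have \(r(\F)=1\), and \(T_1\) is the median of the coordinates.
\end{remark}

For a complex measure \(\theta\) on \(H\), let \(|\theta|\) be its variation measure, let \(\|\theta\|\coloneqq|\theta|(H)\), and put
\[
\hat\theta(\xi)\coloneqq\int_He^{\ii\xi\cdot h}\,d\theta(h),\qquad
\|\theta\|_p\coloneqq\int_H(1+|h|)^p\,d|\theta|(h)
\]
for \(\xi\in H\) and \(p>0\). We use the same Fourier convention for functions on \(H\) and for measures on \(\R^n\). Since \(1+|h_1+\cdots+h_N|\le N\max_j(1+|h_j|)\),
\begin{equation}\label{eq:conv}
\|\theta_1*\cdots*\theta_N\|_p\le N^p\sum_{j=1}^N\|\theta_j\|_p\prod_{l\ne j}\|\theta_l\|.
\end{equation}
Given selectors \(T_1,\ldots,T_d\), call \(p>0\) \emph{admissible} if either \(p<1\) or every \(T_j\) is a coordinate function.

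\begin{lemma}[Fourier lemma]\label{lem:fourier}
Let \(T_1,\ldots,T_d\) be selectors, and let \(u\) be holomorphic near \(0\in\CC^d\) with \(u(0)=0\). For every sufficiently small \(\eps>0\), there is a complex measure \(\kappa\) on \(H\) such that
\[
\hat\kappa(\xi)=u\bigl(-\ii T_1(\xi),\ldots,-\ii T_d(\xi)\bigr)\qquad(\xi\in H,\ |\xi|\le\eps),
\]
with \(\|\kappa\|_p<\infty\) for all admissible \(p\), and with \(\|\kappa\|=O(\eps)\) as \(\eps\to0\).
\end{lemma}

\begin{proof}
Fix \(\chi\in C_c^\infty(H)\) equal to \(1\) on the closed unit ball, and let \(g_j\coloneqq\chi T_j\) on \(H\). We claim that
\begin{equation}\label{eq:L1}
\int_H(1+|h|)^p\,|\hat g_j(h)|\,dh<\infty
\end{equation}
for every admissible \(p\). If \(T_j\) is a coordinate function, then \(g_j\in C_c^\infty(H)\) and this is clear. So let \(p<1\).

A chamber meets \(H\) in a cone \(K\), which is the orthant \([0,\infty)^{n-1}\) in the linear coordinates \(y_l=\xi_{\pi(l+1)}-\xi_{\pi(l)}\). For \(\psi\in C_c^\infty(\R^{n-1})\) and \(w\in\R^{n-1}\), one integration by parts in each variable \(y_l\) with \(|w_l|>1\) gives
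\[
\left|\int_{[0,\infty)^{n-1}}e^{\ii w\cdot y}\psi(y)\,dy\right|\le C_\psi\prod_{l=1}^{n-1}\frac1{1+|w_l|}.
\]
Hence the product of a function in \(C_c^\infty(H)\) with the indicator of \(K\) has Fourier transform in \(L^q(H)\) for every \(q>1\). The function \(g_j\) is Lipschitz, so its first distributional derivatives are its almost-everywhere derivatives. Both \(g_j\) and these derivatives are, almost everywhere, finite sums of such products. Therefore \((1+|h|)\hat g_j(h)\) lies in \(L^q(H)\) for every \(q>1\). Take \(q\) so close to \(1\) that its conjugate exponent satisfies \((1-p)q'>n-1\). Then \((1+|h|)^{p-1}\in L^{q'}(H)\), and H\"older's inequality gives \eqref{eq:L1}.

By \eqref{eq:L1} and Fourier inversion, \(-\ii g_j\) is the Fourier transform of a complex measure \(\gamma_j\) with \(\|\gamma_j\|_p<\infty\) for all admissible \(p\). Let \(\theta_j\) be \(\eps\) times the image of \(\gamma_j\) under \(h\mapsto h/\eps\). Then \(\|\theta_j\|\le C\eps\), where \(C\coloneqq\max_j\|\gamma_j\|\), and by \eqref{eq:equiv},
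\[
\hat\theta_j(\xi)=-\ii\eps g_j(\xi/\eps)=-\ii T_j(\xi)\qquad(|\xi|\le\eps).
\]

We now substitute these measures into the Taylor series of \(u\), as in the classical proof of the Wiener--L\'evy theorem. Choose \(A,\delta>0\) such that \(u(z)=\sum_{\alpha\ne0}c_\alpha z^\alpha\) on the polydisc of radius \(\delta\), with \(|c_\alpha|\le A\delta^{-|\alpha|}\). For \(C\eps<\delta\), set
\[
\kappa\coloneqq\sum_{\alpha\ne0}c_\alpha\,\theta_1^{*\alpha_1}*\cdots*\theta_d^{*\alpha_d}.
\]
The series converges in total variation, with \(\|\kappa\|\le A\bigl((1-C\eps/\delta)^{-d}-1\bigr)=O(\eps)\), and \(\hat\kappa=u(\hat\theta_1,\ldots,\hat\theta_d)\). Finally, for admissible \(p\), \eqref{eq:conv} yields
\[
\|\kappa\|_p\le\frac A\delta\max_j\|\theta_j\|_p\sum_{\alpha\ne0}|\alpha|^{p+1}\left(\frac{C\eps}\delta\right)^{|\alpha|-1}<\infty.\qedhere
\]
\end{proof}

\subsection{From complex measures to positive ones}

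The measures just constructed need not be positive, and we control their Fourier transforms only near the origin. Convolution with a suitable probability law deals with both difficulties.

\begin{lemma}[Domination lemma]\label{lem:dom}
Let \(\kappa\) be a positive measure on \(H\) with \(\|\kappa\|<1\), and let \(\eps>0\). There is a probability law \(\rho\) on \(H\) such that \(\kappa*\rho\le\rho\) and \(\hat\rho(\xi)=0\) for \(|\xi|>\eps\), and such that \(\|\rho\|_p<\infty\) whenever \(\|\kappa\|_p<\infty\).
\end{lemma}

\begin{proof}
Choose a nonzero \(\psi\in C_c^\infty(H)\) supported in the ball of radius \(\eps/2\) about \(0\). Let \(\rho_0\) be the law with density proportional to \(|\hat\psi|^2\). All its moments are finite. Its Fourier transform is a multiple of the autocorrelation of \(\psi\), and so vanishes for \(|\xi|>\eps\). Define
\[
\rho\coloneqq(1-\|\kappa\|)\sum_{N\ge0}\kappa^{*N}*\rho_0.
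\]
This is a probability law, \(\hat\rho\) vanishes wherever \(\hat\rho_0\) does, and \(\rho-\kappa*\rho=(1-\|\kappa\|)\rho_0\ge0\). The last assertion follows from \eqref{eq:conv}, because \(\sum_{N\ge1}(N+1)^{p+1}\|\kappa\|^{N-1}<\infty\).
\end{proof}

The moment condition enters through the next lemma. It says that \(d\) matching moments, counting the total mass, allow us to make two Laplace transforms agree at any \(d\) points near the origin by a small reweighting.

\begin{lemma}[Interpolation lemma]\label{lem:interp}
Let \(d\ge1\), and let \(\mu\ne\nu\) be laws on \([-1,1]\) that match below \(d\). There are functions \(u_0,\ldots,u_{d-1}\), holomorphic near \(0\in\CC^d\) and vanishing at \(0\), such that, for all \(z\) near \(0\) and all \(1\le j\le d\),
\begin{equation}\label{eq:interp}
\int e^{sz_j}\Bigl(1+\sum_{l=0}^{d-1}u_l(z)s^l\Bigr)d\mu(s)
=\int e^{sz_j}\Bigl(1-\sum_{l=0}^{d-1}u_l(z)s^l\Bigr)d\nu(s).
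\end{equation}
\end{lemma}

\begin{proof}
Let \(\eta\coloneqq\mu+\nu\). If a nonzero polynomial of degree less than \(d\) vanished \(\eta\)-almost everywhere, then \(\eta\) would be carried by fewer than \(d\) points, and Lagrange interpolation would give \(\mu=\nu\). So the Gram matrix \(\bigl(\int s^{j+l}\,d\eta\bigr)_{0\le j,l<d}\) is positive definite.

For an entire function \(g\) and \(z\) in the open unit polydisc, consider the divided differences
\[
g[z_1,\ldots,z_j]\coloneqq\frac1{2\pi\ii}\oint_{|w|=1}\frac{g(w)\,dw}{(w-z_1)\cdots(w-z_j)}.
\]
They are holomorphic in \(z\) and equal \(g^{(j-1)}(0)/(j-1)!\) at \(z=0\). Newton's formula
\begin{equation}\label{eq:newton}
g(z_j)=\sum_{a=1}^jg[z_1,\ldots,z_a]\prod_{b<a}(z_j-z_b)
\end{equation}
holds whether or not the nodes are distinct.

Put \(D(w)\coloneqq\int e^{sw}\,d(\mu-\nu)(s)\) and \(G_l(w)\coloneqq\int s^le^{sw}\,d\eta(s)\), and consider the linear system
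\[
D[z_1,\ldots,z_j]+\sum_{l=0}^{d-1}u_l\,G_l[z_1,\ldots,z_j]=0\qquad(1\le j\le d)
\]
in the unknowns \(u_l\). At \(z=0\), its matrix is the Gram matrix with its rows divided by factorials, and its constant terms vanish because \(\mu\) and \(\nu\) have the same moments of orders \(0,\ldots,d-1\). By Cramer's rule, the system has a holomorphic solution near \(0\), and this solution vanishes at \(0\). Applying \eqref{eq:newton} to \(g=D+\sum_lu_l(z)G_l\) gives \(g(z_j)=0\) for every \(j\), which is \eqref{eq:interp}.
\end{proof}

\begin{proposition}\label{prop:real}
Suppose that selectors \(T_1,\ldots,T_d\) block \(\F\), and that \(\mu,\nu\) are compactly supported laws that match below \(d\). Then \((\mu,\nu)\) is realized by vectors with \(\E|X|^p+\E|Y|^p<\infty\) for all admissible \(p\).
\end{proposition}

\begin{proof}
If \(\mu=\nu\), take \(X=Y=(S/n)\1\) with \(S\sim\mu\). Otherwise, rescale so that both laws are carried by \([-1,1]\), and take \(u_0,\ldots,u_{d-1}\) from the interpolation lemma (\ref{lem:interp}). Write \(z(\xi)\coloneqq(-\ii T_1(\xi),\ldots,-\ii T_d(\xi))\). The Fourier lemma (\ref{lem:fourier}) supplies measures \(\kappa_l\) with \(\hat\kappa_l(\xi)=u_l(z(\xi))\) for \(|\xi|\le\eps\). Fix \(\eps\) so small that \(\kappa\coloneqq\sum_l|\kappa_l|\) has mass less than \(1\) and that \eqref{eq:interp} holds at \(z(\xi)\) whenever \(|\xi|\le\eps\). Take \(\rho\) from the domination lemma (\ref{lem:dom}), and define
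\[
\lambda_s^\pm\coloneqq\rho\pm\sum_{l=0}^{d-1}s^l\,\kappa_l*\rho\qquad(|s|\le1).
\]
Each \(\lambda_s^\pm\) has total mass \(1\), since \(\hat\kappa_l(0)=u_l(0)=0\). Also \(|\lambda_s^\pm-\rho|\le\kappa*\rho\le\rho\). Hence \(\re\lambda_s^\pm\) is a probability law on \(H\), and it is at most \(2\rho\).

Let \(P^+\) and \(P^-\) be the images of the complex measures \(\mu(ds)\lambda_s^+(dh)\) and \(\nu(ds)\lambda_s^-(dh)\) under the map \((s,h)\mapsto h+(s/n)\1\). Their real parts are probability laws on \(\R^n\). Let \(X\sim\re P^+\) and \(Y\sim\re P^-\). The point \(h+(s/n)\1\) has coordinate sum \(s\), so \(S_X\sim\mu\) and \(S_Y\sim\nu\). The bound by \(2\rho\) gives the asserted moments.

It remains to compare the marginals. Write \(t\in\R^n\) as \(t=\xi+\tau\1\) with \(\xi\in H\). Then \(t\cdot(h+(s/n)\1)=\xi\cdot h+s\tau\), so
\[
\begin{aligned}
\widehat{P^+}(t)&=\hat\rho(\xi)\int e^{\ii s\tau}\Bigl(1+\sum_l\hat\kappa_l(\xi)s^l\Bigr)d\mu(s),\\
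\widehat{P^-}(t)&=\hat\rho(\xi)\int e^{\ii s\tau}\Bigl(1-\sum_l\hat\kappa_l(\xi)s^l\Bigr)d\nu(s).
\end{aligned}
\]
Suppose \(t\) vanishes outside some \(F\in\F\). If \(|\xi|>\eps\), both expressions are zero. If \(|\xi|\le\eps\), choose \(j\) with \(T_j(t)=0\). By \eqref{eq:equiv}, \(\tau=-T_j(\xi)\), that is, \(\ii\tau=z_j(\xi)\). The two expressions are then equal by \eqref{eq:interp}. Thus the projections of \(P^+\) and \(P^-\) onto \(\R^F\) have the same Fourier transform, and so coincide. Taking real parts gives \(X_F\stackrel d=Y_F\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
Part (i) and the existence statements in (ii) follow from Proposition \ref{prop:real} and the two assertions of the selector lemma (\ref{lem:selector}).

For necessity in (ii), let \(X,Y\) be integrable vectors with bounded sums and the same \(\F\)-marginals. If \(|A|<c(\F)\), then \(A\) lies in a member of \(\F\), so \(X_A\stackrel d=Y_A\). We show by induction on \(j\) that
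\[
\E\bigl[S_X^j\,g(X_A)\bigr]=\E\bigl[S_Y^j\,g(Y_A)\bigr]
\]
whenever \(j+|A|<c(\F)\) and \(g\) is Borel with \(\E|g(X_A)|<\infty\). The case \(j=0\) is immediate. If \(j\ge1\) and \(g\) is bounded, then
\[
\E\bigl[S_X^j\,g(X_A)\bigr]=\sum_{i=1}^n\E\bigl[S_X^{j-1}X_i\,g(X_A)\bigr].
\]
Here \(X_i\,g(X_A)\) is an integrable function of \(X_{A\cup\{i\}}\), so the induction hypothesis applies to each term. Since the sums are bounded, dominated convergence extends the identity to integrable \(g\). Taking \(A=\varnothing\) and \(g=1\) completes the proof.
\end{proof}

\subsection{The lower bound for all laws}

We pass beyond compact support by taking countable mixtures. When \(r(\F)=1\), only the masses of the pieces have to agree, and we can treat a whole set of laws at once.

\begin{proof}[Proof of Theorem \ref{thm:tight}]
If the vectors exist, the law of each coordinate \(X_i^\mu\) does not depend on \(\mu\). Tightness follows from \(\PP(|S_{X^\mu}|>nR)\le\sum_i\PP(|X_i^\mu|>R)\).

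Conversely, let \(T\) be a single selector that blocks \(\F\). The Fourier lemma with \(u(z)=z\) gives \(\eps>0\) and a measure \(\theta\) with \(\|\theta\|<\log2\) and \(\hat\theta(\xi)=-\ii T(\xi)\) for \(|\xi|\le\eps\). The measure \(\kappa\coloneqq\sum_{N\ge1}|\theta|^{*N}/N!\) has mass less than \(1\). Take \(\rho\) from the domination lemma, and put
\[
\lambda_s\coloneqq\sum_{N\ge0}\frac{(-s)^N}{N!}\,\theta^{*N}*\rho\qquad(|s|\le1).
\]
Then \(\hat\lambda_s(\xi)=\hat\rho(\xi)e^{\ii sT(\xi)}\) for all \(\xi\in H\), and \(|\lambda_s-\rho|\le\kappa*\rho\le\rho\). So \(\re\lambda_s\) is a probability law. The translate of \(\lambda_s\) by \((s/n)\1\) has Fourier transform \(\hat\rho(\xi)e^{\ii sT(t)}\) at \(t=\xi+\tau\1\), and this does not depend on \(s\) when \(t\) vanishes on a gap. The real parts of these translates are therefore laws with the same \(\F\)-marginals and with coordinate sum \(s\). Mixing over \(s\) and rescaling proves the theorem for the set of all laws on \([-R,R]\), for any \(R>0\).

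Now let \(\mathcal M\) be tight. Choose \(R_N>0\) such that \(\mu([-R_N,R_N])\ge1-2^{-N}\) for all \(\mu\in\mathcal M\). Every such \(\mu\) can be written as \(\sum_{N\ge1}2^{-N}\mu_N\), with \(\mu_N\) a law on \([-R_N,R_N]\). Indeed, after \(N-1\) terms have been removed, the remainder has mass \(2^{1-N}\), of which at least \(2^{-N}\) lies in \([-R_N,R_N]\). For each \(N\), the preceding paragraph gives a vector with sum of law \(\mu_N\) whose \(\F\)-marginals depend only on \(N\). Let the law of \(X^\mu\) be the mixture of the laws of these vectors with weights \(2^{-N}\).
\end{proof}

For general \(r(\F)\), the pieces must have matching moments, even though the moments of \(\mu\) and \(\nu\) may be infinite or undefined. The next lemma provides such pieces. The notion of balance in its proof appears in the work of Gabrielli and Valente \cite{GV} on decomposing random walks into cycles.

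\begin{lemma}[Splitting lemma]\label{lem:split}
Let \(d\ge1\), and suppose \(\mu,\nu\) match below \(d\). Then \(\mu=\sum_Nw_N\mu_N\) and \(\nu=\sum_Nw_N\nu_N\) for countably many weights \(w_N>0\) with sum \(1\) and compactly supported laws \(\mu_N,\nu_N\) that match below \(d\).
\end{lemma}

\begin{proof}
Let \(\Omega\coloneqq\R\times\{1,-1\}\) and \(\Omega_R\coloneqq[-R,R]\times\{1,-1\}\). Define \(\phi\colon\Omega\to\R^d\) by \(\phi(s,\pm1)\coloneqq\pm(1,s,\ldots,s^{d-1})\). Call a finite positive measure \(M\) on \(\Omega\) \emph{balanced} if
\[
\int(a\cdot\phi)^+\,dM=\int(a\cdot\phi)^-\,dM\qquad\text{for all }a\in\R^d,
\]
where the value \(\infty\) is allowed. By the two parts of Lemma \ref{lem:ext}, the measure \(M_0\coloneqq\mu\otimes\delta_1+\nu\otimes\delta_{-1}\) is balanced.

For \(N\ge1\), let \(\mathcal G_N\) be the set of Borel functions \(g\colon\Omega\to[0,1]\) with bounded support and with \(g\ge1/2\) on \(\Omega_N\). We claim that, if \(M\) is balanced, then \(\int g\phi\,dM=0\) for some \(g\in\mathcal G_N\).

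The set \(K\coloneqq\{\int g\phi\,dM\colon g\in\mathcal G_N\}\) is nonempty and convex. It lies in the orthogonal complement \(L\) of the subspace \(\{a\colon a\cdot\phi=0\ M\text{-a.e.}\}\). Suppose \(0\notin K\). By separation in the finite-dimensional space \(L\), there is a nonzero \(a\in L\) with \(a\cdot y\ge0\) for all \(y\in K\). For \(R\ge N\), let \(g\) equal \(1\) on \(\Omega_R\cap\{a\cdot\phi<0\}\), equal \(1/2\) on \(\Omega_N\cap\{a\cdot\phi\ge0\}\), and vanish elsewhere. Then \(g\in\mathcal G_N\), and letting \(R\to\infty\) gives
\[
\int(a\cdot\phi)^-\,dM\le\frac12\int_{\Omega_N}(a\cdot\phi)^+\,dM<\infty.
\]
The common value \(I\) of the two integrals \(\int(a\cdot\phi)^\pm\,dM\) is therefore finite and satisfies \(I\le I/2\). So \(a\cdot\phi=0\) almost everywhere, which is impossible for nonzero \(a\in L\). This proves the claim.

Starting from \(M_0\), choose successively \(g_N\in\mathcal G_N\) with \(\int g_N\phi\,dM_{N-1}=0\), and set \(M_N\coloneqq(1-g_N)M_{N-1}\). Each \(M_N\) is balanced, because the same finite amount is removed from both sides of each balance identity. For \(N\ge R\) we have \(M_N(\Omega_R)\le M_{N-1}(\Omega_R)/2\). Hence \(M_N(\Omega_R)\to0\) for every \(R\), and \(M_0=\sum_{N\ge1}g_NM_{N-1}\).

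The restrictions of \(g_NM_{N-1}\) to the two copies of \(\R\) are compactly supported and have the same moments of orders \(0,\ldots,d-1\). Let \(w_N\) be their common mass. Discarding the terms with \(w_N=0\) and normalizing the others gives \(\mu_N\) and \(\nu_N\).
\end{proof}

\begin{proof}[Proof of the main theorem]
Necessity is the upper bound (Lemma \ref{lem:upper}). Conversely, suppose \(\mu\) and \(\nu\) match below \(r(\F)\), and apply the splitting lemma (\ref{lem:split}) with \(d=r(\F)\). By the selector lemma (\ref{lem:selector}) and Proposition \ref{prop:real}, each pair \((\mu_N,\nu_N)\) is realized by two vectors, with laws \(P_N\) and \(Q_N\), say. Vectors with laws \(\sum_Nw_NP_N\) and \(\sum_Nw_NQ_N\) realize \((\mu,\nu)\).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
Write \(r\coloneqq r(\F)\). If \(f\) is a polynomial of degree less than \(r\), then \(\E f(S)\) is determined, by Lemmas \ref{lem:upper} and \ref{lem:ext}(b).

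Otherwise, interpolate \(f\) at \(r\) distinct points \(s_1,\ldots,s_r\) by a polynomial of degree less than \(r\), and choose a point \(s_0\) at which this polynomial differs from \(f\). Put \(v_j\coloneqq\prod_{l\ne j}(s_j-s_l)^{-1}\) for \(0\le j\le r\). For any function \(g\), the sum \(\sum_jv_jg(s_j)\) is the coefficient of \(s^r\) in the polynomial of degree at most \(r\) that interpolates \(g\) at \(s_0,\ldots,s_r\). Thus the signed measure \(\sum_jv_j\delta_{s_j}\) annihilates \(1,s,\ldots,s^{r-1}\), but not \(f\). Its positive and negative parts have the same mass. After normalization, they are finitely supported laws that match below \(r\) and give \(f\) different integrals. By the main theorem, \(\E f(S)\) is not determined.

Next, \(r\ge2\) exactly when two members of \(\F\) have union \([n]\). Finally, the family of \(k\)-element sets, with \(k<n\), has \(r=\lfloor n/(n-k)\rfloor\). For this family, \(m<r\) if and only if \((m+1)(n-k)\le n\), that is, \(k\ge mn/(m+1)\). Since the full joint law determines \(\E f(S)\) for every \(f\), the formula for \(\sigma_f(n)\) follows.
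\end{proof}

\end{document}
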